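\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\Su}{S}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
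\newtheorem{remark}[theorem]{Remark}

\title{A characterization of mixed volumes without central symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mixed volume of $n$ convex bodies in $\R^n$ is Minkowski additive and increasing in each argument, and it vanishes if two arguments are parallel segments. Vitali Milman and Rolf Schneider \cite{MS} proved that, on centrally symmetric bodies, these three properties determine the mixed volume up to a factor. This left open what they imply for arbitrary convex bodies if $n\ge3$. We settle the problem in all dimensions: the functionals with these properties are exactly the nonnegative combinations of the $2^{n-1}$ functionals $\V(\pm K_1,\ldots,\pm K_{n-1},K_n)$. For fewer than $n$ arguments, the same properties characterize the sums of increasing mixed valuations of reflected bodies. The proof adapts the method of cusps and witnesses, developed by Hug and Reichert \cite{HR} for the support of mixed area measures, to measures about which only the behavior on segments is known. The method also yields a complete classification of the continuous Minkowski additive operators that change the volume by a bounded factor.
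\end{abstract}

\paragraph{\small MSC-classes 2020.}{\small 52A39, 52A20, 52B45}
\paragraph{\small Keywords.}{\small Mixed volume, mixed area measure, zonoid, generating measure, valuation, Minkowski additive operator}

\section{Introduction}\label{sec:1}

Let $\K^n$, $n\ge2$, be the space of convex bodies, that is, of nonempty compact convex subsets of $\R^n$, and let $\V$ denote the volume. By a theorem of Minkowski, exactly one symmetric function of $n$ convex bodies is additive and positively homogeneous in each argument and takes the value $\V(K)$ at $(K,\ldots,K)$. This function is the mixed volume. It has the representation
\begin{equation}\label{eq:mv}
\V(K_1,\ldots,K_n)=\frac1n\int_{\Sn}h_{K_n}(u)\,\Su(K_1,\ldots,K_{n-1},\diff u)
\end{equation}
in terms of the support function $h_{K_n}$ and the mixed area measure of the other bodies (see \cite[Sect.~5.1]{Schneider}).

This description presupposes the volume. One would like to recognize mixed volumes by qualitative properties alone, in the way Hadwiger's theorems recognize the intrinsic volumes. For functionals of a single body, results of this kind are due to Firey \cite{Firey} and McMullen \cite{McM}. For functionals of several bodies, Milman and Schneider \cite{MS} considered the following conditions on a real function $F$ of $k\ge2$ convex bodies.
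\begin{enumerate}
\item[(A)] $F$ is Minkowski additive in each argument.
\item[(M)] $F$ is increasing under set inclusion in each argument.
\item[(P)] $F$ vanishes whenever two of its arguments are parallel segments.
\end{enumerate}
We call $F$ \emph{admissible} if all three conditions hold.

\begin{theorem*}[Milman and Schneider \cite{MS}]
Every admissible function of $n$ centrally symmetric convex bodies in $\R^n$ is a nonnegative multiple of the mixed volume.
\end{theorem*}

Counterparts of this theorem were later found for the mixed discriminant \cite{FMS} and for the dual mixed volume \cite{DGP}. For the mixed volume itself, the restriction to centrally symmetric bodies has remained. It cannot simply be deleted, because the three conditions survive if some of the bodies $K_i$ are replaced by $-K_i$. The problem is therefore to determine all admissible functionals of arbitrary convex bodies. To our knowledge, it has been solved only in the plane \cite{MS}. The difficulty is that segments generate only the even parts of support functions, so that (P) gives no direct information about the odd parts.

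Our main result solves the problem in every dimension and shows that the reflections are the only source of further examples. We write $E_k:=\{\eps\in\{-1,1\}^k: \eps_k=1\}$.

\begin{theorem}\label{thm:main}
A functional $F\colon(\K^n)^n\to\R$ is admissible if and only if there are constants $c_\eps\ge0$, $\eps\in E_n$, such that
\[
F(K_1,\ldots,K_n)=\sum_{\eps\in E_n}c_\eps\V(\eps_1K_1,\ldots,\eps_nK_n)
\]
for all $K_1,\ldots,K_n\in\K^n$. The constants are uniquely determined by $F$.
\end{theorem}

No continuity, invariance, symmetry or valuation property is assumed. Two values now suffice to single out the mixed volume.

\begin{corollary}\label{cor:two}
Let $C,T\in\K^n$ have interior points, where $C$ is centrally symmetric and $T$ is not. The mixed volume is the only admissible functional $F$ on $(\K^n)^n$ with $F(C,\ldots,C)=\V(C)$ and $F(T,\ldots,T)=\V(T)$.
\end{corollary}

Theorem \ref{thm:main} is the case $k=n$ of a structure theorem for $k$ arguments. Let $\Val_k$ be the space of continuous, translation invariant real valuations on $\K^n$ that are homogeneous of degree $k$, and let $\bar\varphi$ be the mixed valuation (polarization) of $\varphi\in\Val_k$; see Section \ref{sec:2}.

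\begin{theorem}\label{thm:k}
Let $2\le k\le n$. A functional $F\colon(\K^n)^k\to\R$ is admissible if and only if there are $\varphi_\eps\in\Val_k$, $\eps\in E_k$, such that each $\bar\varphi_\eps$ satisfies {\rm(M)} and
\begin{equation}\label{eq:k}
F(K_1,\ldots,K_k)=\sum_{\eps\in E_k}\bar\varphi_\eps(\eps_1K_1,\ldots,\eps_kK_k)
\end{equation}
for all $K_1,\ldots,K_k\in\K^n$. The valuations $\varphi_\eps$ are uniquely determined by $F$.
\end{theorem}

Classification theorems for valuations thus carry over to admissible functionals. We state two instances, in which $B^n$ is the unit ball and $K[m]$ stands for $m$ copies of $K$.

\begin{corollary}\label{cor:k}
Let $2\le k\le n$, and let $F\colon(\K^n)^k\to\R$ be admissible.
\begin{enumerate}[{\rm(a)}]
\item If $k=n-1$, then there are $C_\eps\in\K^n$ such that
\[
F(K_1,\ldots,K_k)=\sum_{\eps\in E_k}\V(\eps_1K_1,\ldots,\eps_kK_k,C_\eps).
\]
\item If $F$ is invariant under simultaneous rotations of its arguments, then there are $c_\eps\ge0$ such that
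\[
F(K_1,\ldots,K_k)=\sum_{\eps\in E_k}c_\eps\V(\eps_1K_1,\ldots,\eps_kK_k,B^n[n-k]).
\]
\end{enumerate}
\end{corollary}

The method also applies to Minkowski additive operators $\Phi\colon\K^n\to\K^n$. Schneider \cite{Sch74} studied those which preserve the volume. Motivated by the Rogers--Shephard inequality, Abardia-Ev\'equoz, Colesanti and Saor\'in G\'omez \cite{ACS1,ACS2} investigated the volume constraint
\begin{equation}\tag{VC}
c_\Phi\V(K)\le\V(\Phi K)\le C_\Phi\V(K),\qquad K\in\K^n,
\end{equation}
with constants $c_\Phi,C_\Phi>0$. In \cite{ACS1} they obtained a representation for a subclass of these operators, and classifications under the additional assumption of monotonicity or of rotation equivariance. We need neither assumption.

\begin{theorem}\label{thm:op}
Let $n\ge3$, and let $\Phi\colon\K^n\to\K^n$ be continuous and Minkowski additive. Then the following are equivalent.
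\begin{enumerate}[{\rm(a)}]
\item $\Phi$ satisfies {\rm(VC)}.
\item For all $K\in\K^n$, the body $\Phi K$ has interior points if and only if $K$ does.
\item There are $g\in\GL(n)$ and $a,b\ge0$ with $a+b>0$ such that $\Phi K$ is a translate of $g(aK+b(-K))$ for all $K\in\K^n$.
\end{enumerate}
\end{theorem}

In the plane there are many more operators satisfying (VC). They are determined in Proposition \ref{prop:plane}.

The proofs start from the fact that an admissible functional has a representation like \eqref{eq:mv}, with an unknown measure in place of the mixed area measure (Section \ref{sec:2}). The main task is to locate the support of this measure, and here we use ideas of Hug and Reichert \cite{HR}. They determined the support of the mixed area measures of polyoids, a class containing the zonoids; see \cite{vHW} for later work on general bodies. They describe a body by a generating measure, show that it has a cusp in a direction $u$ precisely if its generators have uniform cusps in that direction \cite[Lem.~4.7]{HR}, and test the support at $u$ by exchanging the body for a simpler witness \cite[Lem.~5.8]{HR}. In their work it is known beforehand that the measure is locally determined, and the witness shows that $u$ belongs to the support. In Section \ref{sec:3} we turn this around. Our witness is a zonoid whose generating segments have uniform cusps. It shows that $u$ lies outside the support, and local determination is the conclusion.

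A zonoid cannot distinguish $u$ from $-u$. In Section \ref{sec:4} we separate the two directions by attaching a cap to each body, which splits $F$ into $2^{k-1}$ local parts. Section \ref{sec:5} shows that each part is symmetric and comes from a valuation. The theorems are proved in Section \ref{sec:6}. The theorem of Milman and Schneider is not used.

\section{Preparations}\label{sec:2}

Our general reference is \cite{Schneider}. The space $\K^n$ carries the Hausdorff metric, segments have positive length, and $[k]:=\{1,\ldots,k\}$. A function on the unit sphere $\Sn$ is identified with its positively $1$-homogeneous extension to $\R^n$. It is \emph{linear on} a set if it agrees there with $\ip{x}{\cdot}$ for some $x\in\R^n$, and \emph{linear near} $u$ if it is linear on a neighborhood of $u$. In the terminology of \cite[Lem.~4.2]{HR}, $h_K$ is linear near $u$ if and only if $K$ has a cusp in direction $u$. For $u\in\Sn$ we put
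\[
U_u:=\{w\in\Sn:\ip uw>1/2\}=\{w\in\Sn:\|w-u\|<1\}.
\]

\subsection{Multilinear functionals}

Let $\D$ be the vector space of differences of support functions. It contains the smooth (that is, $C^\infty$) functions on $\Sn$ and is dense in $C(\Sn)$. A map on $\K^n$ is \emph{Minkowski linear} if it is Minkowski additive and positively homogeneous. Minkowski multilinear maps with values in a vector space extend uniquely to multilinear maps on $\D$, and we use $K$ and $h_K$ interchangeably as arguments.

We call a tuple of smooth functions on $\Sn$ \emph{separated} if their supports have no common point, and \emph{concentrated} if their supports all lie in one set $U_u$.

\begin{lemma}\label{lem:partition}
Two continuous Minkowski multilinear functionals on $(\K^n)^k$ coincide if they agree on all separated tuples and on all concentrated tuples.
\end{lemma}
\begin{proof}
By a partition of unity, each smooth function is a finite sum of smooth functions with supports of diameter less than $1$. A tuple of such functions is separated or concentrated. Hence the functionals agree on bodies with smooth support functions, and these bodies are dense in $\K^n$.
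\end{proof}

\begin{lemma}\label{lem:basic}
An admissible functional is nonnegative, Minkowski multilinear, continuous, and translation invariant in each argument.
\end{lemma}
\begin{proof}
For a point $x$ and a segment $I$, conditions (A) and (P) give
\[
F(\{x\},I,\ldots)=F(I+x,I,\ldots)-F(I,I,\ldots)=0.
\]
By additivity, $F(\{x\},Q,\ldots)=0$ if $Q$ is a cube, and also if $Q=\{y\}$ (compare $I$ with $I+y$). Every convex body contains a point and lies in a cube, so (M) yields $F(\{x\},K_2,\ldots,K_k)=0$. The same argument applies to each position and proves translation invariance. Nonnegativity then follows from (M).

Homogeneity for rational factors follows from (A). It extends to real factors by (M), once the body has been translated so as to contain $0$. Finally, if all bodies lie in $rB^n$ and one of them is changed by Hausdorff distance at most $\delta$, then $F$ changes by at most $\delta r^{k-1}F(B^n[k])$.
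\end{proof}

Let $F$ be admissible and $j\in[k]$, and fix the bodies $K_i$ with $i\ne j$. By (M), $F$ is a positive linear functional of its $j$-th argument $f\in\D$. Since $\D$ is dense in $C(\Sn)$ and contains the constants, the Riesz representation theorem applies (compare \cite{Firey}). It gives a unique finite Borel measure $\mu_j((K_i)_{i\ne j})$ on $\Sn$ such that
\begin{equation}\label{eq:riesz}
F(K_1,\ldots,K_k)=\int h_{K_j}\diff\mu_j((K_i)_{i\ne j}),\qquad K_j\in\K^n.
\end{equation}
We call $\mu_j$ the $j$-th \emph{representing measure} of $F$. It is Minkowski multilinear by uniqueness. It is weakly continuous, because $F$ is continuous and the total masses are locally bounded. If one of the $K_i$, $i\ne j$, equals $[-v,v]$, then (P) shows that $|\ip v\cdot|$ has integral zero. Thus, as a function of any one of its arguments, $\mu_j$ is an area map in the following sense.

\begin{definition}
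An \emph{area map} is a weakly continuous, Minkowski linear map $\nu$ from $\K^n$ to the finite nonnegative Borel measures on $\Sn$ such that $\supp\nu([-v,v])\subseteq v^\perp$ for all $v\in\Sn$.
\end{definition}

\subsection{Valuations}

A function $\varphi\colon\K^n\to\R$ is a valuation if $\varphi(K\cup L)+\varphi(K\cap L)=\varphi(K)+\varphi(L)$ whenever $K\cup L$ is convex. For such $K$ and $L$ one has
\begin{equation}\label{eq:maxmin}
h_{K\cup L}=\max\{h_K,h_L\},\qquad h_{K\cap L}=\min\{h_K,h_L\}.
\end{equation}
We use the following known results on $\varphi\in\Val_k$.
\begin{enumerate}[(V1)]
\item There is a unique symmetric Minkowski multilinear functional $\bar\varphi$ on $(\K^n)^k$ with $\bar\varphi(K[k])=\varphi(K)$. It is continuous and translation invariant in each argument (McMullen; see \cite[Sect.~6.3]{Schneider}).
\item The functional $\bar\varphi$ vanishes on separated tuples. In other words, the Goodey--Weil distribution of $\varphi$ is supported on the diagonal \cite{GW,Alesker}.
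\item If $k=n$, or if $\varphi$ is rotation invariant, then $\varphi$ is a constant multiple of $K\mapsto\V(K[k],B^n[n-k])$ (Hadwiger; see \cite[Sect.~6.4]{Schneider}).
\item If $k=n-1$ and $\varphi$ is increasing, then there is $C\in\K^n$ with $\varphi(K)=\V(K[n-1],C)$ for all $K$ \cite{McM}.
\end{enumerate}

\begin{lemma}\label{lem:valP}
If $\varphi\in\Val_k$ and $k\ge2$, then $\bar\varphi$ satisfies {\rm(P)}.
\end{lemma}
\begin{proof}
Let $I=[0,v]$, $K\in\K^n$ and $s,t\ge0$. The bodies $K+sI$ and $K+sv+tI$ have union $K+(s+t)I$ and intersection $K+sv$. Hence the polynomial $p(t):=\varphi(K+tI)$ satisfies $p(s+t)+p(0)=p(s)+p(t)$ and is affine. This gives $\bar\varphi(I,I,K[k-2])=0$. Now polarize in $K$ and note that parallel segments are homothetic.
\end{proof}

\section{Witnesses}\label{sec:3}

In this section we show that, near a point $u$, the value of an area map depends only on the behavior of the support function near $u$ and near $-u$. The definition of an area map controls segments, hence zonoids, and hence summands of zonoids. An example shows why this is not quite enough.

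\begin{example}
Let $P=\conv\{\pm e_1,\pm e_2,\pm e_3\}\subset\R^3$, and let $\nu$ be an area map. The octahedron $P$ has cusps in the directions $\pm e_3$, so we expect that $e_3\notin\supp\nu(P)$. If $P$ is a summand of a zonotope $Z$, then $\nu(P)\le\nu(Z)$. However, every such $Z$ has a generating segment parallel to the edge $[e_1,e_2]$, and the great circle orthogonal to this segment passes through $e_3$.
\end{example}

The obstruction disappears if we first smooth the body and then compare it with a large multiple of a zonoid. The factor may become unbounded as the smoothing is removed, but it only multiplies a quantity that is zero.

For $u\in\Sn$ and $c\in(0,1)$, let
\[
D(u,c):=\{w\in\Sn:1-\ip uw^2<c^2\}.
\]
This set consists of two open spherical caps with centers $u$ and $-u$. Since $\ip uv^2+\ip uw^2\le1$ for orthogonal unit vectors $v,w$, we have
\begin{equation}\label{eq:miss}
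v^\perp\cap D(u,c)=\varnothing\qquad\text{if }v\in\Sn\text{ and }|\ip uv|\ge c.
\end{equation}

\begin{lemma}[Witness zonoid]\label{lem:witness}
Let $u\in\Sn$ and $K,L\in\K^n$. Suppose that $h_K-h_L$ is linear near $u$ and linear near $-u$, possibly with different linear functions. Then there is $c\in(0,1)$ with the following property. If $\lambda\colon\K^n\to[0,\infty)$ is continuous and Minkowski linear, and if
\[
\lambda([-v,v])=0\qquad\text{for all }v\in\Sn\text{ with }|\ip uv|\ge c,
\]
then $\lambda(K)=\lambda(L)$.
\end{lemma}
\begin{proof}
Choose $c\in(0,1/3)$ such that $h_K-h_L$ is linear on each of the two caps of $D(u,3c)$. Let $\rho\ge0$ be an even smooth function on $\Sn$ which is positive exactly where $|\ip u\cdot|>c$. Define the zonoid $Z$ by
\[
h_Z(x):=\int_{\Sn}|\ip xv|\,\rho(v)\,\mathcal H^{n-1}(\diff v),
\]
where $\mathcal H^m$ denotes Hausdorff measure. Then $Z$ is a limit of Minkowski combinations of segments $[-v,v]$ with $|\ip uv|\ge c$, and so $\lambda(Z)=0$.

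By the classical formula for the second derivatives of the cosine transform (see, e.g., \cite{Lonke}), $h_Z$ is of class $C^2$ on $\R^n\setminus\{0\}$, and
\[
\mathrm d^2h_Z(w)(y,y)=2\int_{\Sn\cap w^\perp}\ip yv^2\rho(v)\,\mathcal H^{n-2}(\diff v),\qquad w\in\Sn,\ y\in\R^n.
\]
If $w\notin D(u,2c)$, then the normalized projection $v_0$ of $u$ to $w^\perp$ satisfies $\ip u{v_0}\ge2c$. Hence $\rho$ is positive on a nonempty relatively open subset of $\Sn\cap w^\perp$, and such a set spans $w^\perp$. It follows that $\mathrm d^2h_Z(w)$ is positive definite on $w^\perp$. By compactness, this holds uniformly for $w\in\Sn\setminus D(u,2c)$.

Let $\eta_m$, $m\in\mathbb N$, be smooth probability densities on $\SO(n)$ whose supports shrink to the identity. We may assume that the rotations in these supports map each cap of $D(u,2c)$ into the corresponding cap of $D(u,3c)$. Define $K_m\in\K^n$ by
\[
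h_{K_m}(x):=\int_{\SO(n)}h_K(\vartheta x)\,\eta_m(\vartheta)\diff\vartheta,
\]
and define $L_m$ in the same way. Then $K_m\to K$ and $L_m\to L$. The function $f_m:=h_{K_m}-h_{L_m}$ is smooth, and it is linear on each cap of $D(u,2c)$.

The Hessian of $f_m$ is thus zero on $D(u,2c)$ and bounded on $\Sn$. Moreover, the Hessian at $w$ of a $1$-homogeneous function has $w$ in its kernel. Therefore, if $t_m>0$ is large enough, both functions $t_mh_Z\pm f_m$ have positive semidefinite Hessians on $\R^n\setminus\{0\}$, and hence they are support functions. Since $\lambda$ is nonnegative on convex bodies,
\[
0\le\lambda(t_mh_Z\pm f_m)=\pm\big(\lambda(K_m)-\lambda(L_m)\big).
\]
So $\lambda(K_m)=\lambda(L_m)$, and we let $m\to\infty$.
\end{proof}

\begin{proposition}\label{prop:twosided}
Let $\nu$ be an area map. If $f\in\D$ is linear near $u$ and linear near $-u$, then the signed measure $\nu(f)$ vanishes on a neighborhood of $u$.
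\end{proposition}
\begin{proof}
Write $f=h_K-h_L$ and take $c$ from Lemma \ref{lem:witness}. Let $g\ge0$ be continuous with support in $D(u,c)$. By \eqref{eq:miss}, the lemma applies to $\lambda(M):=\int g\diff\nu(M)$. It gives $\int g\diff\nu(f)=0$.
\end{proof}

By multilinearity, the proposition applies to each argument of a representing measure, also when the other arguments are elements of $\D$.

\section{Capping}\label{sec:4}

Proposition \ref{prop:twosided} involves both $u$ and $-u$, and the functional $\V(-K_1,K_2,\ldots,K_n)$ shows that it must. We now decompose an admissible functional into parts which, after reflecting some of the arguments, involve only one of the two directions.

\begin{definition}\label{def:local}
An admissible functional is \emph{local} if its representing measures have the following property: for $j\in[k]$, $\ff\in\D^{k-1}$ and $u\in\Sn$, the measure $\mu_j(\ff)$ vanishes near $u$ whenever some entry of $\ff$ is linear near $u$.
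\end{definition}

A \emph{capping} of $f\in\D$ at $u\in\Sn$ is any function $f^u\in\D$ which equals $f$ on $U_u$ and is linear on $-U_u$. For a convex body $K\subseteq rB^n$, $r>0$, we put
\begin{equation}\label{eq:cap}
K^u:=\conv\big(K\cup\{-2ru\}\big).
\end{equation}
Then $h_{K^u}=\max\{h_K,-2r\ip u\cdot\}$. The maximum is given by the first term on $U_u$ and by the second term on $-U_u$, so $h_{K^u}$ is a capping of $h_K$. Consequently, every $f\in\D$ has a capping at every $u$. For tuples, cappings are taken entrywise.

\begin{lemma}[Capping lemma]\label{lem:capping}
Let $F$ be admissible with representing measures $\mu_j$. Then there is a local admissible functional $F^\circ$ whose representing measures $\mu_j^\circ$ satisfy
\begin{equation}\label{eq:glue}
\mu_j^\circ(\ff)=\mu_j(\ff^u)\quad\text{on }U_u
\end{equation}
for all $j\in[k]$, $\ff\in\D^{k-1}$, $u\in\Sn$ and all cappings $\ff^u$.
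\end{lemma}
\begin{proof}
Let $\ff^u$ and $\ff^{u'}$ be cappings of $\ff$, where $u=u'$ is allowed, and let $w\in U_u\cap U_{u'}$. Corresponding entries differ by a function which is zero near $w$ and linear near $-w$. Exchanging one entry at a time, we see from Proposition \ref{prop:twosided} that $\mu_j(\ff^u)$ and $\mu_j(\ff^{u'})$ agree near $w$, hence on $U_u\cap U_{u'}$. So \eqref{eq:glue} defines a finite signed measure $\mu_j^\circ(\ff)$ on $\Sn$. It has the following properties.
\begin{enumerate}[(i)]
\item It is multilinear in $\ff$, since a linear combination of cappings is a capping of the linear combination.
\item On tuples of convex bodies it is nonnegative and weakly continuous. This follows from \eqref{eq:glue} and a partition of unity, because the body \eqref{eq:cap} depends continuously on $K$ for fixed $r$.
\item It vanishes near $u$ if an entry $f$ of $\ff$ is linear near $u$. Indeed, $f^u$ is then linear near $u$ and near $-u$, and Proposition \ref{prop:twosided} applies.
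\end{enumerate}
For $j\in[k]$ define
\[
G_j(f_1,\ldots,f_k):=\int f_j\diff\mu_j^\circ((f_i)_{i\ne j}).
\]
By (i) and (ii), $G_j$ is Minkowski multilinear and continuous on $(\K^n)^k$, and it is increasing in its $j$-th argument. By (iii), it vanishes on separated tuples. If the $f_i$ are smooth and supported in $U_u$, then each of them is its own capping at $u$, so $G_j(f_1,\ldots,f_k)=F(f_1,\ldots,f_k)$. Lemma \ref{lem:partition} now shows that
\[
G_1=\cdots=G_k=:F^\circ.
\]
In particular, $F^\circ$ satisfies (A) and (M).

To verify (P), let $K_i$ and $K_j$, $i\ne j$, be segments parallel to $v$, and let $y\in K_j$. By (iii), the measure in the definition of $G_j$ is concentrated on $v^\perp$, where $h_{K_j}=h_{\{y\}}$. So the value of $F^\circ$ does not change if $K_j$ is replaced by $\{y\}$. After this replacement, the measure in the definition of $G_i$ is zero, again by (iii).

Thus $F^\circ$ is admissible. Its representing measures are the $\mu_j^\circ$, and it is local by (iii).
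\end{proof}

\begin{proposition}\label{prop:split}
For each admissible $F$ on $(\K^n)^k$ there are local admissible functionals $G_\eps$, $\eps\in E_k$, such that
\[
F(K_1,\ldots,K_k)=\sum_{\eps\in E_k}G_\eps(\eps_1K_1,\ldots,\eps_kK_k).
\]
\end{proposition}
\begin{proof}
The functional $F_\eps(K_1,\ldots,K_k):=F(\eps_1K_1,\ldots,\eps_kK_k)$ is admissible. We put $G_\eps:=(F_\eps)^\circ$ and denote the $k$-th representing measures of $F$ and $G_\eps$ by $\mu$ and $\gamma_\eps$, respectively.

Let $K_1,\ldots,K_{k-1}\subseteq rB^n$ and $u\in\Sn$. By \eqref{eq:cap} we have $\eps_i\big((\eps_iK_i)^u\big)=K_i^{\eps_iu}$. Since $\eps_k=1$, relation \eqref{eq:glue} for $F_\eps$ gives
\[
\gamma_\eps(\eps_1K_1,\ldots,\eps_{k-1}K_{k-1})=\mu\big(K_1^{\eps_1u},\ldots,K_{k-1}^{\eps_{k-1}u}\big)\quad\text{on }U_u.
\]
The sum of the right-hand sides over $\eps\in E_k$ is
\[
\mu\big(K_1^u+K_1^{-u},\ldots,K_{k-1}^u+K_{k-1}^{-u}\big).
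\]
The support functions of $K_i^u+K_i^{-u}$ and $K_i$ differ by a function which is linear on $U_u$ and linear on $-U_u$. By Proposition \ref{prop:twosided}, the last measure therefore equals $\mu(K_1,\ldots,K_{k-1})$ on $U_u$. As $u$ was arbitrary,
\[
\mu(K_1,\ldots,K_{k-1})=\sum_{\eps\in E_k}\gamma_\eps(\eps_1K_1,\ldots,\eps_{k-1}K_{k-1}).
\]
Integrating $h_{K_k}$ gives the assertion.
\end{proof}

\section{Symmetry}\label{sec:5}

The aim of this section is to identify local admissible functionals with mixed valuations. The main point is their symmetry. We obtain it from a variant of the classical argument that a local operator with a minimum principle is a differential operator of second order.

Fix $u\in\Sn$ and orthonormal coordinates $x_1,\ldots,x_{n-1}$ in $u^\perp$. For a $1$-homogeneous function $f$, put $\tilde f(x):=f(u+x)$ for $x\in u^\perp$. Let $\mathcal T_u$ be the space of smooth functions on $\Sn$ with support in the open hemisphere centered at $u$. The map $f\mapsto\tilde f$ is a bijection from $\mathcal T_u$ onto $C_c^\infty(u^\perp)$.

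\begin{lemma}\label{lem:order2}
Let $\nu$ be an area map such that $\nu(f)$ vanishes near $w$ whenever $f\in\D$ is linear near $w$. Then there are signed Radon measures $R_{ij}=R_{ji}$ on $u^\perp$ with
\[
\int g\diff\nu(f)=\sum_{i,j=1}^{n-1}\int\tilde g\,\partial_i\partial_j\tilde f\diff R_{ij}\qquad\text{for all }f,g\in\mathcal T_u.
\]
\end{lemma}
\begin{proof}
For $f\in\mathcal T_u$, let $\Lambda\tilde f$ be the signed Radon measure on $u^\perp$ with $\int\tilde g\diff(\Lambda\tilde f)=\int g\diff\nu(f)$ for $g\in\mathcal T_u$. It vanishes on each open set on which $\tilde f$ is affine. By means of cutoff functions, $\Lambda$ therefore extends to a linear operator on $C^\infty(u^\perp)$ with the same property.

We claim that $\Lambda\psi\ge0$ in the interior of any closed ball $A$ on which $\psi$ is convex. We may assume that $\psi=\tilde f$ with $f\in\mathcal T_u$. For $x,y\in A$, Euler's relation and convexity give
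\[
\ip{\nabla f(u+x)}{u+y}=\psi(x)+\ip{\nabla\psi(x)}{y-x}\le\psi(y),
\]
with equality for $x=y$. So the body $K:=\conv\{\nabla f(u+x):x\in A\}$ satisfies $h_K=f$ on $u+A$. The claim now follows from $\nu(K)\ge0$ and the assumption on $\nu$.

Put $R_{ij}:=\frac12\Lambda(x_ix_j)$ and $q(x):=\frac12\|x\|^2$. For polynomials $p$ of degree at most two we have $\Lambda p=\sum_{i,j}(\partial_i\partial_jp)R_{ij}$. Let $\psi\in C^\infty(u^\perp)$, $\delta>0$ and $x\in u^\perp$, and let $p$ be the second order Taylor polynomial of $\psi$ at $x$. On a small ball around $x$, the Hessian of $\psi-p$ has operator norm at most $\delta$, so that both functions $\delta q\pm(\psi-p)$ are convex there. In the interior of this ball we obtain $|\Lambda(\psi-p)|\le\delta\Lambda q$, and hence
\[
\Big|\Lambda\psi-\sum_{i,j}(\partial_i\partial_j\psi)R_{ij}\Big|\le\delta\Big(\Lambda q+\sum_{i,j}|R_{ij}|\Big).
\]
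This inequality between measures holds near every $x$, thus on all of $u^\perp$. Letting $\delta\to0$ completes the proof.
\end{proof}

\begin{lemma}[Symmetry lemma]\label{lem:sym}
A local admissible functional $G$ is symmetric.
\end{lemma}
\begin{proof}
After fixing convex bodies in all but two positions, we may assume that $k=2$. Let $u\in\Sn$. Applying Lemma \ref{lem:order2} to the two representing measures of $G$, we get symmetric matrices of measures $(R_{ij})$ and $(R'_{ij})$ such that, for $f,g\in\mathcal T_u$,
\begin{equation}\label{eq:RR}
G(f,g)=\sum_{i,j}\int\tilde g\,\partial_i\partial_j\tilde f\diff R_{ij},\qquad
G(g,f)=\sum_{i,j}\int\tilde g\,\partial_i\partial_j\tilde f\diff R'_{ij}.
\end{equation}
Put $N_{ij}:=R_{ij}-R'_{ij}$. The choice $f=g$ yields
\begin{equation}\label{eq:N}
\sum_{i,j}\int\psi\,\partial_i\partial_j\psi\diff N_{ij}=0,\qquad\psi\in C_c^\infty(u^\perp).
\end{equation}
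For $\chi\in C_c^\infty(u^\perp)$ and $\xi\in u^\perp$, the functions $\psi_1:=\chi\cos\ip\xi\cdot$ and $\psi_2:=\chi\sin\ip\xi\cdot$ satisfy
\[
\psi_1\,\partial_i\partial_j\psi_1+\psi_2\,\partial_i\partial_j\psi_2=\chi\,\partial_i\partial_j\chi-\xi_i\xi_j\chi^2.
\]
Using \eqref{eq:N} for $\psi_1$, $\psi_2$ and $\chi$, we find that $\sum_{i,j}\xi_i\xi_j\int\chi^2\diff N_{ij}=0$. The matrix $(N_{ij})$ is symmetric, and every test function is a difference of two squares of test functions. Hence $N_{ij}=0$ for all $i,j$.

By \eqref{eq:RR}, the equality $G(f,g)=G(g,f)$ holds for concentrated pairs. For separated pairs both sides vanish, since $G$ is local. Lemma \ref{lem:partition} gives the assertion.
\end{proof}

\begin{proposition}\label{prop:val}
If $G$ is a local admissible functional on $(\K^n)^k$, then $G=\bar\varphi$ for some $\varphi\in\Val_k$.
\end{proposition}
\begin{proof}
Put $\varphi(K):=G(K[k])$. In view of Lemmas \ref{lem:basic} and \ref{lem:sym} and of (V1), only the valuation property remains to be shown. Let $K\cup L$ be convex, and set
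\[
h:=h_{K\cap L},\qquad f:=h_K-h,\qquad g:=h_L-h.
\]
By \eqref{eq:maxmin}, we have $fg=0$ and $h_{K\cup L}=h+f+g$. Multilinear expansion shows that
\[
\varphi(K\cup L)+\varphi(K\cap L)-\varphi(K)-\varphi(L)
\]
is the sum of those values $G(f_1,\ldots,f_k)$ in which each $f_i$ is chosen from $h,f,g$, and both $f$ and $g$ are chosen at least once. Each such value is the integral of $g$ against a representing measure having $f$ among its arguments. On the open set $\{g\ne0\}$ we have $f=0$, so this measure vanishes there by locality. Hence every term is zero.
\end{proof}

\section{Proof of the characterization theorems}\label{sec:6}

\subsection{Functionals}

\begin{proof}[Proof of Theorem \ref{thm:k}]
If each $\bar\varphi_\eps$ satisfies (M), then \eqref{eq:k} defines an admissible functional, by (V1) and Lemma \ref{lem:valP}. Conversely, Propositions \ref{prop:split} and \ref{prop:val} show that every admissible functional has this form.

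To prove uniqueness, assume \eqref{eq:k}. Let $f_1,\ldots,f_k$ be smooth with supports in $U_u$, and let $\eps\in E_k$. Then
\[
F\big(f_1(\eps_1\,\cdot),\ldots,f_k(\eps_k\,\cdot)\big)=\sum_{\eps'\in E_k}\bar\varphi_{\eps'}\big(f_1(\eps_1\eps_1'\,\cdot),\ldots,f_k(\eps_k\eps_k'\,\cdot)\big).
\]
If $\eps'\ne\eps$, then one argument of $\bar\varphi_{\eps'}$ is supported in $-U_u$, while the last one is supported in $U_u$. By (V2), the sum reduces to $\bar\varphi_\eps(f_1,\ldots,f_k)$. So $F$ determines $\bar\varphi_\eps$ on concentrated tuples. By (V2) and Lemma \ref{lem:partition}, it determines $\bar\varphi_\eps$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:k} with $k=n$. By (V3), each $\varphi_\eps$ is of the form $c_\eps\V$, and its polarization satisfies (M) if and only if $c_\eps\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
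Write $F$ as in Theorem \ref{thm:main}. The condition on $C$ gives $\sum_\eps c_\eps=1$. By the Alexandrov--Fenchel inequality, the positive numbers $m_j:=\V(T[j],(-T)[n-j])$ form a log-concave sequence, and $m_0=m_n=\V(T)$. Since $T$ and $-T$ are not homothetic, Minkowski's first inequality is strict, that is, $m_{n-1}>\V(T)$. Hence $m_j>\V(T)$ for $0<j<n$. The condition on $T$ now forces $c_\eps=0$ unless $\eps=(1,\ldots,1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:k}]
Part (a) follows from Theorem \ref{thm:k} and (V4). In part (b), the uniqueness assertion of Theorem \ref{thm:k} shows that each $\varphi_\eps$ is rotation invariant, so (V3) applies.
\end{proof}

\begin{remark}
Condition (M) in Theorem \ref{thm:main} cannot be replaced by nonnegativity, even for continuous symmetric functionals. Let $A(K)$ be the Hessian at $0$ of the convolution of $h_K$ with the standard Gaussian density on $\R^n$. This matrix is positive semidefinite, and it is continuous and Minkowski linear in $K$. For unit vectors $v$, $A([-v,v])$ is a fixed positive multiple of $v\otimes v$. The mixed discriminant of $A(K_1),\ldots,A(K_n)$ is therefore nonnegative and satisfies (A) and (P). On segments $[-v_i,v_i]$ with unit vectors $v_i$ it is a positive multiple of $\det(v_1,\ldots,v_n)^2$, whereas the functionals in Theorem \ref{thm:main} give multiples of $|\det(v_1,\ldots,v_n)|$.
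\end{remark}

\subsection{Operators}

In this subsection, $\Phi\colon\K^n\to\K^n$ is continuous and Minkowski additive, and hence Minkowski linear. From $\Phi\{x\}+\Phi\{-x\}=\Phi\{0\}=\{0\}$ we see that $\Phi$ maps points to points, and so it maps translates of $K$ to translates of $\Phi K$. As in \cite{ACS1}, we begin with the images of segments. For a line $\ell$ through $0$, let $\sigma(\ell)$ be the linear subspace parallel to the affine hull of $\Phi I$, where $I$ is any segment parallel to $\ell$.

\begin{lemma}\label{lem:lines}
Let $n\ge2$, and let $\Phi$ satisfy condition {\rm(b)} of Theorem \ref{thm:op}. Then $\sigma$ is a homeomorphism of the projective space of lines through $0$, and both $\sigma$ and $\sigma^{-1}$ preserve linear independence.
\end{lemma}
\begin{proof}
Applied to zonotopes, condition (b) says that finitely many lines $\ell_i$ span $\R^n$ if and only if the subspaces $\sigma(\ell_i)$ do. Let $\ell_1,\ldots,\ell_n$ be independent. Then none of the $\sigma(\ell_i)$ lies in the sum of the others. So the dimensions of $\sigma(\ell_1)+\cdots+\sigma(\ell_j)$, $j=0,\ldots,n$, increase strictly, and hence they equal $j$.

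It follows that $\sigma$ maps lines to lines and preserves independence. In particular it is injective, and it is continuous because $\Phi$ is. Its image is compact and, by invariance of domain, open. Thus $\sigma$ is a homeomorphism. By the first sentence of the proof, $\sigma^{-1}$ preserves independence of $n$ lines, and therefore of fewer lines.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:op}]
The body $aK+b(-K)$ contains a translate of $\max\{a,b\}K$ or of its reflection, and it lies in a translate of $\max\{a,b\}(K-K)$. So the Rogers--Shephard inequality $\V(K-K)\le\binom{2n}{n}\V(K)$ shows that (c) implies (a). Clearly (a) implies (b).

Assume (b). Since $n\ge3$, Lemma \ref{lem:lines} and the fundamental theorem of projective geometry show that $\sigma$ is induced by some $g\in\GL(n)$. Replacing $\Phi$ by $g^{-1}\Phi$, we may assume that $\Phi$ maps each segment to a parallel segment.

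\medskip\noindent
\emph{Step 1. If $h_K-h_L$ is linear near $u$ and linear near $-u$, then $h_{\Phi K}-h_{\Phi L}$ is linear near $u$.}

Take $c$ from Lemma \ref{lem:witness}, and let $\Gamma$ be the open convex cone generated by the cap of $D(u,c)$ containing $u$. For $x,y\in\Gamma$, the functional
\[
\lambda(M):=h_{\Phi M}(x)+h_{\Phi M}(y)-h_{\Phi M}(x+y)
\]
is nonnegative, continuous and Minkowski linear. By \eqref{eq:miss}, it vanishes at $[-v,v]$ for unit vectors $v$ with $|\ip uv|\ge c$. Hence $\lambda(K)=\lambda(L)$. This means that the $1$-homogeneous function $h_{\Phi K}-h_{\Phi L}$ is additive on $\Gamma$, and so it is linear there.

\medskip\noindent
\emph{Step 2. For each $n$-simplex $T$ there are $a(T),b(T)\ge0$ such that $\Phi T$ is a translate of $a(T)T+b(T)(-T)$.}

Let $v_0,\ldots,v_n$ be the vertices of $T$. For $i\ne j$, let $C_{ij}$ be the set of all $x$ such that $\ip\cdot x$ attains its maximum on $T$ only at $v_i$ and its minimum only at $v_j$. These sets are nonempty open convex cones, and their union is dense. By Step 1 with $L=\{0\}$, we have $h_{\Phi T}=\ip{p_{ij}}\cdot$ on $C_{ij}$ for some $p_{ij}\in\R^n$.

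For distinct $i,i',j$, the closures of $C_{ij}$ and $C_{i'j}$ share a nonempty relatively open subset of $(v_i-v_{i'})^\perp$. Hence $p_{ij}-p_{i'j}$ is a multiple of $v_i-v_{i'}$, and the factor is nonnegative because $h_{\Phi T}$ is convex. For distinct $i,i',i'',j$, the three differences taken cyclically over $i,i',i''$ add up to zero. As $v_i,v_{i'},v_{i''}$ are affinely independent, the three factors are equal. So the factor depends only on $j$. Arguing in the same way with the second index, we get
\[
p_{ij}-p_{i'j}=\alpha_j(v_i-v_{i'}),\qquad p_{ij}-p_{ij'}=-\beta_i(v_j-v_{j'})
\]
with $\alpha_j,\beta_i\ge0$. For distinct $i,i',j,j'$, we compute $p_{ij}-p_{i'j'}$ in two ways and obtain
\[
\alpha_j(v_i-v_{i'})-\beta_{i'}(v_j-v_{j'})=\alpha_{j'}(v_i-v_{i'})-\beta_i(v_j-v_{j'}).
\]
Thus $\alpha_j=\alpha_{j'}$ and $\beta_i=\beta_{i'}$. Since $T$ has at least four vertices, all $\alpha_j$ have a common value $a(T)$, and all $\beta_i$ have a common value $b(T)$. The vector $p_{ij}-a(T)v_i+b(T)v_j$ is then unaffected by a change of one index. So it does not depend on $(i,j)$, which proves the claim.

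\medskip\noindent
\emph{Step 3. The numbers $a(T)$ and $b(T)$ do not depend on $T$.}

Given a vertex $v_l$, choose $i,i',j$ such that $i,i',j,l$ are distinct. Choose $u\in\Sn$ such that $\ip\cdot u$ is maximal on $T$ exactly on $[v_i,v_{i'}]$ and minimal exactly at $v_j$. If $T'$ arises from $T$ by a sufficiently small move of $v_l$, then $h_T=h_{T'}$ near $u$ and near $-u$. By Step 1, $h_{\Phi T}-h_{\Phi T'}$ is linear near $u$. By Step 2, it differs near $u$ from
\[
\big(a(T)-a(T')\big)\max\{\ip{v_i}\cdot,\ip{v_{i'}}\cdot\}
\]
by a linear function. Hence $a(T)=a(T')$, and the same argument at $-u$ gives $b(T)=b(T')$.

So $a$ and $b$ are locally constant in each vertex separately. They are therefore constant on every product of open balls that consists of affinely independent tuples. Since the space of $n$-simplices is connected, $a$ and $b$ are constant, and $a+b>0$ by (b).

\medskip

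Finally, translate each of the bodies $\Phi K$ and $aK+b(-K)$ so that its Steiner point is $0$. This gives two continuous Minkowski additive operators which agree on $n$-simplices, and by continuity on all simplices. By \eqref{eq:maxmin}, the support functions of the images depend on $K$ as valuations. Valuations on polytopes satisfy the inclusion--exclusion principle \cite[Sect.~6.2]{Schneider}, so triangulation shows that the two operators agree on polytopes. By continuity they agree on $\K^n$, which is (c).
\end{proof}

We close with the planar case. Here $\Su(K,\cdot)$ is the area measure of $K\in\K^2$ and $\delta_u$ is the Dirac measure at $u$.

\begin{proposition}\label{prop:plane}
A continuous Minkowski additive operator $\Phi\colon\K^2\to\K^2$ satisfies {\rm(VC)} if and only if
\begin{equation}\label{eq:plane}
\Su(\Phi K,\cdot)=\int_{\mathbb S^1}\big(a(u)\delta_{\tau(u)}+b(u)\delta_{-\tau(u)}\big)\Su(K,\diff u),\qquad K\in\K^2,
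\end{equation}
where $\tau$ is an odd bi-Lipschitz homeomorphism of $\mathbb S^1$, the functions $a,b\ge0$ are continuous with $a+b>0$, and $(a-b)\tau$ is the restriction of a linear map. Every such triple $(\tau,a,b)$ occurs.
\end{proposition}
\begin{proof}
Assume (VC). By Lemma \ref{lem:lines}, there is an odd homeomorphism $\tau$ of $\mathbb S^1$ such that $\Phi$ maps segments orthogonal to $u$ to segments orthogonal to $\tau(u)$. Let $\nu(K)$ be the image of $\Su(\Phi K,\cdot)$ under $\tau^{-1}$. Then $\nu$ is an area map. By Proposition \ref{prop:twosided}, for a polygon $P$ the measure $\nu(P)$ is concentrated on the outer edge normals of $P$ and $-P$.

Let $T_u$ be the regular triangle with center $0$, side length $1$ and outer edge normal $u$. Put $a(u):=\nu(T_u)(\{u\})$ and $b(u):=\nu(T_u)(\{-u\})$. These functions are continuous, since $\nu(T_u)$ is weakly continuous in $u$ and is carried by the vertices of the regular hexagon containing $u$. For a polygon $P$, the function
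\[
h_P-\Su(P,\{u\})\,h_{T_u}-\Su(P,\{-u\})\,h_{T_{-u}}
\]
is linear near $u$ and near $-u$. Proposition \ref{prop:twosided} gives
\[
\nu(P)(\{u\})=a(u)\Su(P,\{u\})+b(-u)\Su(P,\{-u\}).
\]
This is \eqref{eq:plane} for polygons, and the general case follows by approximation.

The area measures in the plane are exactly the finite measures on $\mathbb S^1$ with centroid $0$. Hence the right-hand side of \eqref{eq:plane} is an area measure for every $K$ if and only if $(a-b)\tau$ is linear. In that case \eqref{eq:plane} defines a continuous Minkowski additive operator, once the Steiner point of $\Phi K$ is placed at $0$.

It remains to decide when an operator given by \eqref{eq:plane} satisfies (VC). For $M\in\K^2$ we have $4\V(M)\le\V(M-M)\le6\V(M)$ and
\[
\V(M-M)=\frac12\iint|\det(u,v)|\,\Su(M,\diff u)\Su(M,\diff v).
\]
Put $w:=a+b$. Then (VC) says that the integrals of
\[
w(u)w(v)\,|\det(\tau(u),\tau(v))|\qquad\text{and}\qquad|\det(u,v)|
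\]
with respect to $\Su(K,\cdot)\otimes\Su(K,\cdot)$ are comparable, uniformly in $K$. Note that $|\det(u,v)|$ is comparable to $\min\{\|u-v\|,\|u+v\|\}$. So (VC) holds if $w>0$ and $\tau$ is bi-Lipschitz.

Conversely, assume (VC). Taking parallelograms for $K$, we see that $w(u)+w(-u)>0$ for all $u$, and then that $\tau$ is bi-Lipschitz. If $w(u_0)=0$, consider triangles two of whose outer edge normals tend to $u_0$. Every pair of distinct normals contains one of these two, so the ratio of the two integrals tends to $0$. This contradicts (VC), and hence $w>0$.
\end{proof}

\end{document}
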